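\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}

\title[Stabilization from the Weyl--Kac formula]
{Stabilization in Kac--Moody algebras from the Weyl--Kac formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B67, 05E05}

\begin{document}

\begin{abstract}
Webster proved that when strings of type $A$ in the Dynkin diagram of a
symmetrizable Kac--Moody algebra are lengthened, the branching and tensor
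product multiplicities of deep weights become constant, and the weight
multiplicities become polynomial in the lengths. We give a short proof of the
whole theorem from the Weyl--Kac formula and the Jacobi--Trudi identity.

The proof uses no quiver varieties, crystals or paths, and does not assume the
case of type $A$. It also gives one explicit range of lengths in which all
three conclusions hold.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Lengthening a string of simple edges in a Dynkin diagram produces a sequence of
Kac--Moody algebras, usually of indefinite type. A highest weight that vanishes
along the string makes sense for every member of the sequence, so one can ask
how the multiplicities attached to it depend on the length.

For $\fr{sl}_n$ this question goes back to Hanlon \cite{Han} and Brylinski
\cite{Bry}, and Benkart, Kang, Lee and Shin \cite{BKLS} showed that weight
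multiplicities are polynomial in the rank. Using Littelmann paths, Kleber and
Viswanath \cite{KV} proved stabilization of tensor product multiplicities for a
string attached at one end, and Viswanath \cite{Vis} treated tensor products
and branching for a string joining two diagrams. The general theorem is due to
Webster \cite{Web}. He uses the crystal structure on the components of quiver
varieties, and shows that certain open subsets of these varieties are unchanged
when an edge is inserted. He reaches non-simply-laced diagrams by folding, and
reduces the statement on weight multiplicities to \cite{BKLS}.

We prove Webster's theorem with characters alone, starting from the Weyl--Kac
formula \cite[Theorem 10.4]{Kac}.

\begin{thm}[Kac]\label{WK}
Let $\mu$ be a dominant integral weight of a symmetrizable Kac--Moody algebra
with Weyl group $W$, and let $\rho$ take the value $1$ on every simple coroot.
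The irreducible module $V(\mu)$ has character
\[
\ch V(\mu)=e^\mu\,\frac{N_\mu}{N_0},\qquad
N_\mu=\sum_{w\in W}(-1)^{\ell(w)}e^{w(\mu+\rho)-(\mu+\rho)}.
\]
\end{thm}

The interior of a string with $n$ edges is the diagram of $\fr{sl}_n$. We
expand $N_\mu$ in characters of $\fr{gl}_n$, and show that the terms which
matter come from Weyl group elements that avoid the middle of the string. The
Jacobi--Trudi identity then removes $n$ from the expansion. Each multiplicity
becomes a constant term which can be read off in the Schur basis or the
monomial basis.

Both steps have precedents. Benkart, Kang and Misra \cite{BKM} combined
Kostant's formula with the combinatorics of $\fr{gl}_n$ to compute root
multiplicities. Closest to our argument is the work of Pakharev \cite{Pak} on
classical affine algebras in Deligne's categories. He showed that bounding the
degree of a term in the parabolic Weyl--Kac formula restricts the support of
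its Weyl group element. Motorin \cite{Mot} extended Pakharev's character
formula to the simply-laced diagrams obtained by subdividing the edges of a
graph. Lemma~\ref{support} is a version of Pakharev's principle for all
symmetrizable diagrams, with an explicit bound. Lemma~\ref{JT} is the known
determinantal formula for rational Schur functions (see Koike \cite{Koi}). We
prove both lemmas here. Our contribution is to show that they suffice for the
whole of Webster's theorem.

\subsection{Summary of results}

Let $X$ be the Dynkin diagram of a symmetrizable generalized Cartan matrix.
Following \cite{Web}, a full subdiagram $X_0$ is \emph{elastic} if its
components $X_1,\dots,X_k$ are of type $A$ and each of its vertices meets at
most two edges of $X$, all of them simple. For positive integers
$\bn=(n_1,\dots,n_k)$, form $X(\bn)$ by replacing each \emph{string} $X_j$ with
a path of $n_j$ edges, attached at its ends as before. This diagram is again
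symmetrizable. Let $\fr g$ be its Kac--Moody algebra, $\fr t$ the Cartan
subalgebra, and $\fr g_0$ the subalgebra defined by the strings.

Fix dominant integral weights $\mu,\nu$ that vanish on the coroots of $X_0$.
Fix also an integer vector $v=(v_i)_{i\in X}$ which is \emph{deep}, that is,
constant on each $X_j$. Its value $\si_j$ there is the \emph{$j$-depth}. To
carry these data to $X(\bn)$, keep the numbers $\mu(\al_i^\vee)$,
$\nu(\al_i^\vee)$, $v_i$ outside the strings, and use $0,0,\si_j$ on the $j$th
string. Put
\[
\theta=\mu-\sum_i v_i\al_i,\qquad \la=\nu+\theta .
\]
We consider three numbers:
\begin{itemize}
\item $b(\bn)$, the multiplicity in $V(\mu)$ of the finite-dimensional
irreducible $(\fr g_0+\fr t)$-module of highest weight $\theta$;
\item $c(\bn)$, the multiplicity of $V(\la)$ in $V(\mu)\otimes V(\nu)$;
\item $K(\bn)=\dim V(\mu)_\theta$.
\end{itemize}
We set $b=0$ if $\theta$ is not dominant for $\fr g_0$, and $c=0$ if $\la$ is
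not dominant. All three numbers vanish if some $v_i$ is negative, so we assume
$v_i\ge0$ throughout.

\begin{thm}\label{main}
In the range where $n_j\ge\max(1,2\si_j)$ for all $j$,
\begin{enumerate}
\item $b(\bn)$ and $c(\bn)$ do not depend on $\bn$;
\item $K(\bn)$ is a polynomial in $n_1,\dots,n_k$, of degree at most $\si_j$ in
$n_j$.
\end{enumerate}
\end{thm}

For sufficiently large $\bn$ this is \cite[Theorem 1.3]{Web}, whose parameters
$m_j$ differ from $n_j$ by constants. Our range contains the range
$n_j\ge2\si_j+1$ given there for part (1). The argument is numerical, so it
does not yield the isomorphisms of varieties that Webster constructs along the
way.

Section~\ref{sec:coeff} writes the multiplicities as coefficients of power
series, and Section~\ref{sec:tools} contains the two lemmas. Part (1) of
Theorem~\ref{main} is proved in Section~\ref{sec:stab}, and part (2) in
Section~\ref{sec:poly}.

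\section{Multiplicities as coefficients}\label{sec:coeff}

Put $x_i=e^{-\al_i}$ and $x^u=\prod_i x_i^{u_i}$, and write $[x^v]$ for the
coefficient of $x^v$. Let $\La=\mu+\rho$. For $w\in W$, define $u=u(w)$ by
\[
\La-w\La=\sum_i u_i\al_i .
\]
Since $\La$ is strictly dominant, the $u_i$ are nonnegative integers and $u$
determines $w$. Thus $N_\mu=\sum_w(-1)^{\ell(w)}x^{u(w)}$ is a power series in
the $x_i$ with constant term $1$. It depends only on the Cartan matrix and the
numbers $\mu(\al_i^\vee)$. Let $M$ be the series $N_0$ of the subdiagram formed
by the strings. The following formulas are standard.

\begin{lem}\label{coeff}
We have
\[
K=[x^v]\frac{N_\mu}{N_0},\qquad
b=[x^v]\frac{MN_\mu}{N_0},\qquad
c=[x^v]\frac{N_\mu N_\nu}{N_0},
\]
the second when $\theta$ is dominant for $\fr g_0$ and the third when $\la$ is
dominant. These two dominance conditions do not depend on $\bn$.
\end{lem}

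\begin{proof}
The first formula is Theorem~\ref{WK}. The module $V(\mu)\otimes V(\nu)$ is a
direct sum of modules $V(\xi)$ with $\xi$ dominant integral
\cite[\S10.7]{Kac}, say with multiplicities $c^\xi$. Multiplying its character
by $e^\rho N_0$ gives
\[
e^{\mu+\nu+\rho}\,\frac{N_\mu N_\nu}{N_0}
=\sum_\xi c^\xi\sum_{w\in W}(-1)^{\ell(w)}e^{w(\xi+\rho)} .
\]
The weight $w(\xi+\rho)$ is dominant only when $w=1$. Comparing coefficients of
$e^{\la+\rho}$ proves the third formula. For the second, decompose the
integrable module $V(\mu)$ into finite-dimensional irreducible
$(\fr g_0+\fr t)$-modules, multiply its character by $e^\rho M$, and compare
coefficients of $e^{\theta+\rho}$ in the same way.

Finally, $\theta(\al_i^\vee)$ and $\la(\al_i^\vee)$ are zero at the interior
vertices of the strings, and are independent of $\bn$ at all other vertices.
\end{proof}

In particular, when the Cartan matrix is singular, it does not matter which
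weights with the prescribed values on the coroots we choose.

\section{Weyl groups and Schur functions}\label{sec:tools}

\subsection{Reduced words along a string}

From now on we vary one string and hold the others fixed. Number its vertices
$0,1,\dots,n$, let $\si$ be its depth, and assume
\[
n\ge\max(1,2\si).
\]
Let $L=\{1,\dots,n-1\}$ be its interior, and let $O$ be the set of vertices
outside this string. For $w\in W$ with $u=u(w)$, define $\ga=\ga(w)\in\Z^n$ by
$\ga_i=u_{i-1}-u_i$. Since $\mu$ vanishes on the string,
\begin{equation}\label{pairing}
(w\La)(\al_i^\vee)=1+u_{i-1}-2u_i+u_{i+1}=1+\ga_i-\ga_{i+1}\qquad(i\in L).
\end{equation}
We denote the simple reflections by $r_i$.

\begin{lem}\label{support}
Suppose that $\ga$ is weakly decreasing and $u_0,u_n\le\si$. Then a reduced
word for $w$ contains no $r_i$ with $\si\le i\le n-\si$.
\end{lem}

\begin{proof}
Let $w=r_{i_1}\cdots r_{i_l}$ be reduced, and put
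$\be_p=r_{i_1}\cdots r_{i_{p-1}}\al_{i_p}$. Each $\be_p$ is a positive root and
$w^{-1}\be_p$ is negative \cite[Lemma 3.11]{Kac}. Telescoping gives
\begin{equation}\label{telescope}
\sum_i u_i\al_i=\sum_{p=1}^l\La(\al_{i_p}^\vee)\,\be_p,
\qquad \La(\al_{i_p}^\vee)\ge1 .
\end{equation}
If $r_i$ first occurs in position $p$, then $\al_i$ has coefficient $1$ in
$\be_p$. Hence $u_i>0$ exactly when $r_i$ occurs in the word.

For the standard invariant form we have
$(w\La\,|\,\be_p)=(\La\,|\,w^{-1}\be_p)<0$, whereas $(w\La\,|\,\al_i)>0$ for
$i\in L$ by \eqref{pairing}. So no $\be_p$ is supported in $L$. The support of
a root is connected \cite[Lemma 1.6]{Kac}. Therefore every $\be_p$ whose
support meets the string involves $\al_0$ or $\al_n$, and by \eqref{telescope}
there are at most $u_0+u_n\le n$ such positions $p$. Each of $r_0,\dots,r_n$
that occurs in the word supplies one, namely its first position. One of these
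$n+1$ reflections is thus missing, and $u_h=0$ for some $0\le h\le n$.

Suppose that $0\le i<h$ and $u_i>0$. Then $\ga_{i+1}+\dots+\ga_h=u_i>0$, so
$\ga_1\ge\dots\ge\ga_{i+1}\ge1$. It follows that
\[
\si\ge u_0-u_{i+1}=\ga_1+\dots+\ga_{i+1}\ge i+1 .
\]
Symmetrically, if $h<i\le n$ and $u_i>0$, then $i>n-\si$.
\end{proof}

\subsection{Rational Schur functions}

Let $y=(y_1,\dots,y_n)$, $\de=(n-1,\dots,1,0)$ and
$\Delta=\prod_{i<j}(1-y_j/y_i)$. For weakly decreasing $\ga\in\Z^n$, the
irreducible character $s_\ga$ of $GL_n$ is given by
\begin{equation}\label{weyl}
\Delta\,s_\ga(y)=y^{-\de}\sum_{\pi\in S_n}\sgn(\pi)\,y^{\pi(\ga+\de)} .
\end{equation}
Write $\CT$ for the constant term of a Laurent polynomial in $y$. By
\eqref{weyl}, the functional $f\mapsto\CT(\Delta f)$ extracts the multiplicity
of the trivial character. Schur's lemma then gives, for partitions $\ka,\tau$
with at most $n$ parts,
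\begin{equation}\label{orth}
\CT\bigl(\Delta\,s_\ka(y)s_\tau(y^{-1})\bigr)=
\begin{cases}1&\ka=\tau,\\0&\ka\ne\tau.\end{cases}
\end{equation}

Let $e_d$ be the elementary symmetric functions, with $e_d=0$ for $d<0$. If the
partitions $\ka,\tau$ have at most $n$ parts between them, put
\[
[\ka,\tau]=(\ka_1,\ka_2,\dots,0,\dots,0,\dots,-\tau_2,-\tau_1)\in\Z^n .
\]

\begin{lem}\label{JT}
Let $t$ be a further variable and $z_i=t/y_i$. Then
$t^{|\tau|}s_{[\ka,\tau]}(y)$ is given by a polynomial $P_{\ka\tau}$ in $t$,
the $e_d(y)$ and the $e_d(z)$, which has integer coefficients and does not
depend on $n$.
\end{lem}

\begin{proof}
Let $p=\ka_1$ and $q=\tau_1$, and let primes denote conjugate partitions.
Adding $q$ to each entry of $[\ka,\tau]$ multiplies the character by
$e_n(y)^q$, and gives a partition $\eta$ with
\[
\eta'=(n-\tau'_q,\dots,n-\tau'_1,\ka'_1,\dots,\ka'_p).
\]
The dual Jacobi--Trudi identity \cite[I, (3.5)]{Mac} states that
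$s_\eta=\det(e_{\eta'_i-i+j})_{1\le i,j\le p+q}$. Divide each of the first $q$
rows by $e_n(y)$, and use
\[
e_{n-d}(y)/e_n(y)=e_d(y^{-1})=t^{-d}e_d(z)\qquad(d\in\Z).
\]
We find that $s_{[\ka,\tau]}(y)$ is the determinant whose $(i,j)$ entry is
\[
\begin{cases}
t^{-d}e_d(z)\ \text{ with } d=\tau'_{q+1-i}+i-j, & i\le q,\\
e_{\ka'_{i-q}-i+j}(y), & i>q.
\end{cases}
\]
Here $n$ no longer appears. In the term of a permutation $\pi$, the exponent of
$t^{-1}$ is $|\tau|+\sum_{i\le q}(i-\pi(i))\le|\tau|$.
\end{proof}

\section{Stabilization of numerators}\label{sec:stab}

\subsection{Notation}

We take the variables of Lemma~\ref{JT} to be
\[
y_i=x_0x_1\cdots x_{i-1},\qquad z_i=x_ix_{i+1}\cdots x_n,\qquad
t=x_0x_1\cdots x_n,
\]
for $1\le i\le n$. The monomials $y_1,\dots,y_n,t$ are algebraically
independent, and $\Delta$ is a polynomial in $x_1,\dots,x_{n-1}$ with constant
term $1$. Writing $x_O^u=\prod_{i\in O}x_i^{u_i}$, we have
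\begin{equation}\label{monomial}
x^{u}=x_O^{u}\,t^{u_n}y^{\ga},\qquad x^v=x_O^v\,t^\si .
\end{equation}
Since we only want coefficients of $x^v$, we may work modulo the ideal
$\fr a=(x_0^{\si+1},x_n^{\si+1})$.

Let $R$ be the ring of formal power series over $\Z$ in the variables
\[
x_i\ (i\in O),\qquad T,\qquad E_1,\dots,E_\si,\qquad E'_1,\dots,E'_\si .
\]
This ring does not depend on $n$. The substitution $T\mapsto t$,
$E_d\mapsto e_d(y)$, $E'_d\mapsto e_d(z)$ defines a ring homomorphism $\ev_n$
from $R$ to the power series in all the $x_i$.

\subsection{Stabilization}

\begin{thm}\label{numerator}
There is a series $F_\mu\in R$ with constant term $1$ such that, for every
$n\ge\max(1,2\si)$,
\[
N_\mu\equiv\Delta\cdot\ev_n(F_\mu)\pmod{\fr a}.
\]
\end{thm}

We first draw the consequences. Call an expression $H$ \emph{balanced} if it is
a finite sum of products $f(y)g(y^{-1})$, where in each product $f$ and $g$ are
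homogeneous symmetric functions of the same degree $d\le\si$, and the functions
$f,g$ do not depend on $n$.

\begin{cor}\label{constant}
There are balanced expressions $H_K,H_b,H_c$ such that, for every
$n\ge\max(1,2\si)$,
\[
K=\CT(H_K),\qquad b=\CT(\Delta H_b),\qquad c=\CT(\Delta H_c).
\]
\end{cor}

\begin{proof}
If a dominance condition in Lemma~\ref{coeff} fails, it fails for all $n$, and
we take the corresponding $H$ to be zero. Apply Theorem~\ref{numerator} to
$N_\mu$, $N_\nu$ and $N_0$. Apply it also to $M$, with $X_0$ in place of $X$,
and call the resulting series $F$. As $F_0$ is invertible in $R$, the three
series in Lemma~\ref{coeff} are congruent modulo $\fr a$ to
\[
\ev_n(F_\mu/F_0),\qquad \Delta\ev_n(FF_\mu/F_0),\qquad
\Delta\ev_n(F_\mu F_\nu/F_0).
\]

For a partition $\ka$, write $E_\ka=E_{\ka_1}E_{\ka_2}\cdots$, and similarly
for $E'$ and $e$. The polynomial $\ev_n(T^aE_\ka E'_\tau)$ is homogeneous of
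degree $a+|\ka|$ in $x_0$ and of degree $a+|\tau|$ in $x_n$. The factor
$\Delta$ involves only the variables indexed by $L$. So the only monomials of
$R$ that contribute to the coefficient of $x^v$ are the finitely many
\[
x_O^v\,T^{\si-d}E_\ka E'_\tau\qquad\text{with }|\ka|=|\tau|=d\le\si .
\]
The map $\ev_n$ sends such a monomial to $x^v\,e_\ka(y)e_\tau(y^{-1})$, and the
corollary follows.
\end{proof}

\begin{cor}\label{bc}
The multiplicities $b$ and $c$ are independent of $n\ge\max(1,2\si)$.
\end{cor}

\begin{proof}
Expand $H_b$ and $H_c$ in the products $s_\ka(y)s_\tau(y^{-1})$ with
$|\ka|=|\tau|\le\si$. The coefficients do not depend on $n$, and \eqref{orth}
applies because $\si\le n$.
\end{proof}

Applying Corollary~\ref{bc} to each string in turn proves part (1) of
Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{numerator}]
We sum $N_\mu$ over the cosets of the subgroup $W_L\cong S_n$ generated by the
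$r_i$ with $i\in L$. By \eqref{pairing}, replacing $w$ with $r_iw$ adds
$1+\ga_i-\ga_{i+1}$ to $u_i$ and leaves the rest of $u$ alone. This exchanges
the entries $i$ and $i+1$ of $\ga+\de$. Since $u$ determines $w$, the entries
of $\ga+\de$ are distinct, so each coset $W_Lw$ has exactly one member $w$ for
which $\ga$ is weakly decreasing. By \eqref{monomial} and \eqref{weyl}, this
coset contributes
\[
(-1)^{\ell(w)}\,\Delta\,x_O^{u}\,t^{u_n}s_\ga(y)
\]
to $N_\mu$. The contribution lies in $\fr a$ unless $u_0,u_n\le\si$. Therefore
\begin{equation}\label{cosets}
N_\mu\equiv\Delta\sum_{w\in S}(-1)^{\ell(w)}x_O^{u}\,t^{u_n}s_\ga(y)
\pmod{\fr a},
\end{equation}
where $S$ is the set of $w$ that satisfy the hypotheses of
Lemma~\ref{support}.

By that lemma, $S$ lies in the Weyl group $W_Y$ of the diagram $Y$ obtained by
deleting the vertices $\si,\dots,n-\si$. Thus $Y$ consists of $O$ and the first
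and last $\si$ vertices of the string, with no edge between these two pieces of
the string. Neither $Y$ nor the numbers $\La(\al_i^\vee)$ for $i\in Y$ depend
on $n$. Hence neither do $W_Y$, its sign character, and the function $u$ on it,
which takes values supported in $Y$. For $w\in W_Y$ we have
\[
\ga=(\ka_1,\dots,\ka_\si,0,\dots,0,-\tau_\si,\dots,-\tau_1),
\]
where $\ka_i=u_{i-1}-u_i$ and $\tau_i=u_{n+1-i}-u_{n-i}$ do not depend on $n$.
The sequences $\ka$ and $\tau$ have sums $u_0$ and $u_n$, and their last
entries are nonnegative because $u_\si=u_{n-\si}=0$. So $w\in S$ exactly when
$\ka$ and $\tau$ are partitions of size at most $\si$. In particular $S$ does
not depend on $n$.

For $w\in S$, Lemma~\ref{JT} gives $t^{u_n}s_\ga(y)=P_{\ka\tau}$. Since
$e_d(y)$ and $e_d(z)$ lie in $\fr a$ for $d>\si$, we may set them to zero and
regard $P_{\ka\tau}$ as a polynomial in $T$ and the $E_d,E'_d$. Put
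\[
F_\mu=\sum_{w\in S}(-1)^{\ell(w)}x_O^{u}\,P_{\ka\tau}.
\]
This is an element of $R$, since $w$ is determined by $x_O^u$ and the pair
$(\ka,\tau)$, for which there are finitely many choices. Now \eqref{cosets} is
the required congruence. Setting all $x_i=0$ in it shows that $F_\mu$ has
constant term $1$.
\end{proof}

\section{The growth of weight multiplicities}\label{sec:poly}

For weight multiplicities the factor $\Delta$ is absent, and we expand in the
monomial symmetric functions $m_\ka$ instead.

\begin{proof}[Proof of Theorem~\ref{main}, part (2)]
Write $H_K$ as a linear combination of the products $m_\ka(y)m_\tau(y^{-1})$
with $|\ka|=|\tau|\le\si$. The coefficients do not depend on $n$. Such a
product has constant term zero unless $\ka=\tau$. In that case the constant
term is the number of monomials in $m_\ka(y)$, which is
\[
\frac{n(n-1)\cdots(n-l+1)}{a_1!\,a_2!\cdots}
\]
if $\ka$ has $l$ nonzero parts, $a_i$ of them equal to $i$. This is a
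polynomial in $n$ of degree $l\le\si$.

Thus $K(\bn)$ is a polynomial of degree at most $\si_j$ in
$n_j\ge\max(1,2\si_j)$ whenever the other lengths are fixed. The degree bound
and the range are independent of those lengths. Lagrange interpolation at
$\si_j+1$ fixed values of $n_j$, for $j=1,\dots,k$ in turn, expresses $K(\bn)$
as a single polynomial with the stated degrees.
\end{proof}

For example, let $X$ be a cycle consisting of the string and one further vertex
$*$. Let $\mu$ be the fundamental weight at $*$, and let every $v_i$ be $1$.
Then $\si=1$ and $Y$ has type $A_3$. Modulo $x_*^2$, the elements
$1,r_0,r_n,r_0r_n$ give
\[
F_\mu\equiv Q:=1-E_1-E_1'+(E_1E_1'-T),
\]
and the additional element $r_*$ gives $F_0\equiv Q-x_*$. Hence
$F_\mu/F_0\equiv1+x_*/Q$, and the part of $1/Q$ that contributes is
$E_1E_1'+T$. We obtain
\[
K=\CT\bigl(e_1(y)e_1(y^{-1})+1\bigr)=n+1,
\]
the familiar first nontrivial weight multiplicity in the basic representation
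of $\widehat{\fr{sl}}_{n+2}$. Here the degree bound is attained.

\end{document}
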